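\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\tga}{\tilde\gamma}
\newcommand{\tm}{\tilde m}
\newcommand{\te}{\tilde e}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Kronecker products with few (almost) extreme components]
{A short proof of the classification of Kronecker products with few
(almost) extreme components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C30; Secondary 05E05, 05E10}
\keywords{Kronecker products, skew characters, symmetric groups}

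\begin{abstract}
Bessenrodt and van Willigenburg determined the Kronecker products of
irreducible $S_n$-characters that have fewer than five components of maximal
or almost maximal width or length. From this they deduced the
Bessenrodt--Kleshchev conjecture on products with three or four components.
We give a short, self-contained proof of both results. Its main step is to
find two components of almost maximal width that differ in length.
\end{abstract}

\maketitle

\section{Introduction}

Let $[\la]$ be the irreducible complex character of $S_n$ labelled by the
partition $\la$ of $n$. Decomposing a Kronecker product $[\mu]\cdot[\nu]$ is an
old and hard problem. Much of what is known concerns special factors, such as
hooks and two-row partitions \cite{R,Ro}, or special constituents, such as
those of a square that have a long first row \cite{S,V}.

For arbitrary $\mu$ and $\nu$, Dvir \cite{D} and Clausen and Meier \cite{CM}
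showed that the maximal width $\la_1$ of a constituent $[\la]$ is
$|\mu\cap\nu|$, and that the maximal length $\ell(\la)$ is $|\mu\cap\nu'|$.
Building on this, Bessenrodt and Kleshchev \cite{BK} found the products with at
most two homogeneous components, and they conjectured the list of those with
three or four. Bessenrodt and van Willigenburg \cite{BW} proved the conjecture
by way of a stronger theorem, which is the subject of this note.

A constituent $[\la]$, or the corresponding component, is called
\emph{(almost) extreme} if $\la_1\ge|\mu\cap\nu|-1$ or
$\ell(\la)\ge|\mu\cap\nu'|-1$. We call the partitions $(n)$ and $(1^n)$
\emph{linear}. For $n\ge3$ we call $(n-1,1)$ and $(2,1^{n-2})$ \emph{natural}.

\begin{theorem}[\cite{BW}]\label{thm:main}
For $\mu,\nu\vdash n$, the product $[\mu]\cdot[\nu]$ has at most four (almost)
extreme components if and only if one of the following holds.
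\begin{enumerate}[(i)]
\item $\mu$ or $\nu$ is linear.
\item One partition is natural and the other is a nonlinear rectangle.
\item Both partitions are natural.
\item One partition is natural and the other is $(k+1,k)$ or $(2^k,1)$, with $k>1$.
\item One partition is $(3^2)$ or $(2^3)$ and the other is $(4,2)$ or $(2^2,1^2)$.
\item $\mu=\nu=\nu'$.
\item $\mu,\nu\in\{((a+1)^a),(a^{a+1})\}$ with $a>1$.
\end{enumerate}
\end{theorem}

A product with a linear factor is irreducible. For the other products we have
the following consequence, whose first part is due to \cite{BK}.

\begin{theorem}[\cite{BK,BW}]\label{thm:few}
Let $\mu,\nu\vdash n$ be nonlinear, and let $c$ be the number of components of
$[\mu]\cdot[\nu]$.
\begin{enumerate}[(i)]
\item $c\le2$ if and only if one partition is natural and the other is a
rectangle, and then $c=2$.
\item $c=3$ if and only if $\mu=\nu=(2,1)$ or $\mu=\nu=(2^2)$.
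\item $c=4$ if and only if $n\ge4$ and either case (iii) or (iv) of
Theorem~\ref{thm:main} holds, or $\mu,\nu\in\{(3^2),(2^3)\}$.
\end{enumerate}
\end{theorem}

The proof in \cite{BW}, the only earlier one we know, aims at as many as four
or five components of almost maximal width, and this takes a long case
analysis. It also relies on the classifications in \cite{BK} and on
Gutschwager's list of skew characters with two components (see \cite{G}).

Here we ask only for \emph{two} components of almost maximal width, but we
require them to have \emph{different lengths}. Such a pair is easy to find,
because every character induced from $S_d$ to $S_{d+1}$ contains one. The
difference in length then stops the components found on the width side from
all coinciding with those found on the length side. Apart from three
small products for $S_4$ and $S_6$, we use only standard consequences of the
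Littlewood--Richardson rule and Frobenius reciprocity.

Several ingredients come from earlier work. The formula for the components of
almost maximal width is Dvir's recursion, in the form used in \cite{BK,BW}.
Those papers also sort the removable nodes of $\mu\cap\nu$ according to whether
they touch the two skew diagrams. Feeding the classification back into itself
by induction on $n$ is a device of Bessenrodt and Bowman \cite{BB}, who used it
for multiplicity-free products.

Section~\ref{sec:prelim} fixes notation and reproves two known lemmas.
Section~\ref{sec:special} treats products with a natural character and squares.
The new arguments are in Section~\ref{sec:key}, and the theorems are deduced in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We identify a partition with its Young diagram, drawn as a matrix, and order
the nodes by $(i,j)\preceq(u,v)$ if $i\le u$ and $j\le v$. A \emph{corner} is a
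removable node. Removing a corner $A$ from $\la$ gives $\la_A$, and adding an
addable node $B$ gives $\la^B$. We put $\hat\la=(\la_2,\la_3,\dots)$, and write
$\la^+$ and $\la^-$ for $\la$ with a node added to its first row and to its
first column, respectively. A \emph{line} is a skew diagram lying in one row or
in one column.

For virtual characters, $\varphi\le\eta$ means that $\eta-\varphi$ is a
character or zero. The outer product is written $\otimes$. Induction and
restriction by one step are written $\up$ and $\dn$, so that
$\varphi\up=\varphi\otimes[1]$. We call a character \emph{uneven} if it has two
constituents of different lengths. The following facts about a skew diagram $D$
are standard \cite{JK,M}.

\begin{enumerate}[(F1)]
\item The constituents of $[D]$ have at most as many rows, and at most as many
columns, as $D$ meets. If $D=\la/\kappa$, they are contained in $\la$. Sorting
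the rows of $D$ by length gives a constituent of multiplicity one, and so does
sorting the columns. There is no linear constituent if and only if $D$ contains
both a horizontal and a vertical domino. Rotating $D$ by $180^\circ$ does not
change $[D]$.
\item If $D$ splits into two parts with no common row or column, then $[D]$ is
the outer product of their characters. So $[\al]\otimes[\be]$ contains
$[\al+\be]$ and $[\al\sqcup\be]$ once each, where $\al\sqcup\be$ is the union
of the parts. Hence every outer product of nonzero characters of $S_p$ and
$S_q$ with $p,q\ge1$ is uneven. In particular $\varphi\up$ is uneven.
\item $[D]\dn=\sum_C[D\setminus\{C\}]$, where $C$ runs over the
$\preceq$-minimal nodes of $D$.
\end{enumerate}

For a character $\eta$ of $S_n$, the projection formula gives
\begin{equation}\label{eq:proj}
\varphi\up\cdot\eta=(\varphi\cdot\eta\dn)\up,\qquad
\eta\cdot[n-1,1]=\eta\dn\up-\eta .
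\end{equation}
We have $(\varphi_1\otimes\varphi_2)\dn=\varphi_1\dn\otimes\varphi_2+
\varphi_1\otimes\varphi_2\dn$ and $\varphi_i\dn\up\ge\varphi_i$. Therefore an
outer product as in (F2) satisfies
\begin{equation}\label{eq:outer}
(\varphi_1\otimes\varphi_2)\cdot[p+q-1,1]\ \ge\ (\varphi_1\dn\up)\otimes\varphi_2
\ \ge\ \varphi_1\otimes\varphi_2 .
\end{equation}

Now fix $\mu,\nu\vdash n$, write $[\mu]\cdot[\nu]=\sum_\la g_\la[\la]$, and put
\[
\ga=\mu\cap\nu\vdash m,\qquad d=n-m,\qquad \tga=\mu\cap\nu'\vdash\tm .
\]
Among the labels of the constituents, let $E$ and $F$ be the sets of those of
width $m$ and $m-1$. Let $\tilde E$ and $\tilde F$ be the sets of those of
length $\tm$ and $\tm-1$. Put
\[
W=E\cup F,\qquad L=\tilde E\cup\tilde F,\qquad e=|E|,\qquad \te=|\tilde E| .
\]
We record $E$ and $F$ in the characters
\[
\psi=\sum_{\la\in E}g_\la[\hat\la],\qquad \chi=\sum_{\la\in F}g_\la[\hat\la]
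\]
of $S_d$ and $S_{d+1}$. Finally, let $M=[\mu/\ga]$ and $N=[\nu/\ga]$, and for a
corner $A$ of $\ga$ let $M_A=[\mu/\ga_A]$ and $N_A=[\nu/\ga_A]$.

Interchanging $\mu$ and $\nu$, or conjugating both, does not change the
product. We call pairs related by these operations \emph{equivalent}.
Conjugating only $\nu$ conjugates all labels. So a statement about $E,F,W$ for
the pair $(\mu,\nu')$ is a statement about $\tilde E,\tilde F,L$ for
$(\mu,\nu)$, with width and length exchanged. We write $\tilde\psi$ and
$\tilde\chi$ for the characters $\psi$ and $\chi$ of the pair $(\mu,\nu')$.

The restriction of $[\la]$ to $S_k\times S_{n-k}$ is
$\sum_{\kappa\vdash k}[\kappa]\times[\la/\kappa]$. Taking $S_k$-invariants in
the product therefore gives
\begin{equation}\label{eq:dvir}
\sum_\la g_\la\,[\la/(k)]=\sum_{\kappa\vdash k,\ \kappa\subseteq\ga}
[\mu/\kappa]\cdot[\nu/\kappa]\qquad(0\le k\le n).
\end{equation}

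\begin{lemma}[\cite{D,CM}; see also \cite{BK,BW}]\label{lem:dvir}
The maximal width of a constituent is $m$, and the maximal length is $\tm$.
Moreover,
\[
\psi=M\cdot N\qquad\text{and}\qquad
\chi\ \ge\sum_{A\text{ corner of }\ga}M_A\cdot N_A-\psi\up .
\]
Equality holds if all constituents of $\psi$ have width less than $m$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:dvir} is nonzero exactly when some constituent has
width at least $k$. The right side is nonzero exactly when $k\le m$. This gives
the maximal width and, after conjugating $\nu$, the maximal length. The case
$k=m$ reads $\psi=M\cdot N$, and the case $k=m-1$ reads
\[
\chi+\sum_{\la\in E}g_\la[\la/(m-1)]=\sum_AM_A\cdot N_A .
\]
By Pieri's rule $[\la/(m-1)]\le[\hat\la]\up$ for $\la\in E$, with equality if
$\la_2<m$.
\end{proof}

Thus $W\cup L$ is the set of labels of the (almost) extreme components. The
next lemma is \cite[Theorem 3.3]{BK}.

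\begin{lemma}\label{lem:disjoint}
If $\mu$ and $\nu$ are nonlinear, then $E\cap\tilde E=\emptyset$. In particular
$[\mu]\cdot[\nu]$ is uneven.
\end{lemma}

\begin{proof}
Let $\la\in E$. By Lemma~\ref{lem:dvir}, $[\hat\la]\le[\rho]\cdot[\tau]$ for
some $[\rho]\le M$ and $[\tau]\le N$, and then $\ell(\la)\le1+|\rho\cap\tau'|$.
We have $\rho\cap\tau'\subseteq\tga$ and $(2,1)\subseteq\tga$. It suffices to
show that $\rho\cap\tau'$ misses two nodes of $\tga$.

Suppose that $\mu/\ga$ misses a row and a column of $\mu$, and that $\nu/\ga$
misses a row and a column of $\nu$. By (F1), $\rho\cap\tau'$ then misses the
last node of the first row of $\tga$ and the last node of its first column.

Otherwise we may assume, up to equivalence, that $\nu/\ga$ meets every row of
$\nu$. Then $\mu_1<\nu_1$ and $\ell(\mu)>\ell(\nu)$. So $\mu/\ga$ avoids the
first row and $\nu/\ga$ avoids the first column. By (F1),
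$\rho\cap\tau'\subseteq\hat\mu\cap\widehat{\nu'}$, and this partition has
$\tm-\tga_1\le\tm-2$ nodes.
\end{proof}

\begin{cor}\label{cor:line}
Let $D_1,D_2$ be skew diagrams of size $d\ge1$, neither of them a line. Then
$[D_1]\cdot[D_2]$ is uneven. If $d\ge3$, each $[D_i]$ has a nonlinear
constituent.
\end{cor}

\begin{proof}
If sorting the rows and sorting the columns of $D_i$ both give linear
partitions, then $D_i$ consists of isolated nodes and $[D_i]$ is the regular
character. For $d=2$ this is always so, and the product is $2[2]+2[1^2]$. For
$d\ge3$ we get a nonlinear constituent in any case, and
Lemma~\ref{lem:disjoint} applies.
\end{proof}

\section{Special products}\label{sec:special}

The first two lemmas are known; see \cite{BK,BW} for the first and \cite{S,V}
for the second. For the partition under discussion, let $r$ be the number of
corners and $t$ the number of removable dominoes.

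\begin{lemma}\label{lem:nat}
Let $\mu\vdash n$ be nonlinear. All components of $[\mu]\cdot[n-1,1]$ are
(almost) extreme. There are two if $\mu$ is a rectangle, and three if
$\mu=(2,1)$. There are four if $n\ge4$ and $\mu$ is natural, $(k+1,k)$ or
$(2^k,1)$. In all other cases there are at least five.
\end{lemma}

\begin{proof}
By \eqref{eq:proj}, the product is $(r-1)[\mu]$ plus the sum of all
$[(\mu_A)^B]$ with $B\ne A$. Here $m=\mu_1+1$ and $\tm=\ell(\mu)+1$. Removing
one node cannot shorten both the first row and the first column of $\mu$, so
all components are (almost) extreme.

For each $A$, the number of choices of $B\ne A$ is the number of corners of
$\mu_A$. So there are $r(r-1)+t$ components other than $[\mu]$. If $r=1$, then
$t=2$. If $r\ge3$, there are at least seven components in all. If $r=2$, write
$\mu=(a^i,b^j)$. Then there are $3+t$ components, and $t$ counts those of the
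four numbers $a-b,b,i,j$ that exceed $1$. The cases $t=0$ and $t=1$ are the
ones listed.
\end{proof}

\begin{lemma}\label{lem:sq}
Let $\mu\vdash n$ be nonlinear, with $n\ge4$. Then $[\mu]^2$ contains $[n]$ and
$[n-2,2]$. It contains $[n-1,1]$ and $[n-2,1^2]$ if $\mu$ is not a rectangle,
and neither of them if it is. If $\mu$ is a rectangle containing $(3^3)$, then
$[\mu]^2$ contains $[n-3,3]$ and $[n-3,1^3]$.
\end{lemma}

\begin{proof}
Use \eqref{eq:dvir} with $\nu=\mu$. The cases $k=n$ and $k=n-1$ give
$g_{(n)}=1$ and $g_{(n-1,1)}=r-1$. The case $k=n-2$ reads
\[
(r+g_{(n-2,2)})[2]+(r-1+g_{(n-2,1^2)})[1^2]=\tbinom r2([2]+[1^2])^2+t[2].
\]
So $g_{(n-2,1^2)}=(r-1)^2$ and $g_{(n-2,2)}=r(r-2)+t$. The latter is positive
by the values of $t$ found above, and it equals $1$ for a rectangle.

For a rectangle containing $(3^3)$ and $k=n-3$, the right side of
\eqref{eq:dvir} is $[3]^2+[2,1]^2+[1^3]^2=3[3]+[2,1]+[1^3]$. The constituents
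$[n]$ and $[n-2,2]$ account for $2[3]+[2,1]$. The remainder $[3]+[1^3]$ comes
from constituents of width $n-3$.
\end{proof}

\begin{lemma}\label{lem:rect}
Let $\al\vdash d$ be a nonlinear rectangle.
\begin{enumerate}[(a)]
\item $[\al]\cdot[d-1,1]$ has two components, and neither is labelled by a
rectangle. The induced character $([\al]\cdot[d-1,1])\up$ contains $[\al^+]$
and $[\al^-]$ exactly once each.
\item If $\theta$ is $(d,1)$, $(d-1,2)$ or $(d-1,1^2)$, then
$[\al^\pm]\cdot[\theta]\ge[\al^+]+[\al^-]$ for both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ is the corner of $\al$, then
$[\al]\cdot[d-1,1]=[(\al_A)^+]+[(\al_A)^-]$. This gives (a).

Kronecker coefficients are symmetric in their three labels. So for (b) we must
find $[\theta]$ in $[\al^+]^2$, in $[\al^-]^2$ and in $[\al^+]\cdot[\al^-]$.
Lemma~\ref{lem:sq} deals with the squares. For the pair $(\al^+,\al^-)$,
Lemma~\ref{lem:dvir} gives $\psi=[1]$ and
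$\chi\ge([2]+[1^2])^2-[1]\up=[2]+[1^2]$.
\end{proof}

\section{Key results on components of almost maximal width}\label{sec:key}

Throughout this section we assume $\mu\ne\nu$, together with the hypothesis
\begin{equation}\tag{H}
\text{neither $\mu$ nor $\nu$ is linear or natural.}
\end{equation}
Hypothesis (H) alone implies that $\ga$ and $\tga$ contain $(2,1)$ and that
$\tm\ge4$. Indeed, if $\tga=(2,1)$, then one of $\mu,\nu'$ is a hook. By (H) it
contains $(3,1^2)$, so the other lies in $(2^2)$, which is too small.

Call a corner of $\ga$ \emph{free} if it is also a corner of $\mu$ or of $\nu$.
If a corner is not free, then one of its right and lower neighbours lies in
$\mu/\ga$ and the other lies in $\nu/\ga$.

Let $A$ be a corner of both $\ga$ and $\nu$. Then $N_A=N\up$ by (F2). By (F3),
\[
M_A\dn=M+R_A,\qquad\text{where}\quad R_A=\sum_C[\mu/(\ga_A)^C]
\]
and $C$ runs over the minimal nodes of $\mu/\ga_A$ other than $A$. So
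$M_A\cdot N_A=\psi\up+(R_A\cdot N)\up$ by \eqref{eq:proj}. Thus a single free
corner cancels the negative term in Lemma~\ref{lem:dvir}:
\begin{equation}\label{eq:free}
\chi\ \ge\ (R_A\cdot N)\up+\sum_{B\ne A}M_B\cdot N_B ,
\end{equation}
where $B$ runs over the other corners of $\ga$.

\begin{lemma}\label{lem:free}
Suppose that $\ga$ has a free corner. Then $\chi$ is uneven, unless the pair is
equivalent to one with $\mu=(k,k)$ and $\ell(\nu)=2$.
\end{lemma}

\begin{proof}
We may take the free corner $A$ to be a corner of $\nu$. If $R_A\ne0$, or if
there is a second free corner, then $\chi$ contains a nonzero induced character
by \eqref{eq:free}, and we are done by (F2). So assume that no other corner is
free, and that $A\preceq Y$ for every node $Y$ of $\mu/\ga$.

If $A$ were the only corner, $\ga$ would be a nonlinear rectangle. Then $\mu$
would contain one of the two addable nodes of $\ga$, and neither of these is
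$\succeq A$. So there is another corner. After conjugating both partitions if
necessary, some corner $B$ lies in a higher row than $A$.

For any such $B$, the neighbour in $\mu/\ga$ is $\succeq A$. So it is the lower
neighbour, and it lies in the row of $A$. Hence $B$ is unique, and
\[
\ga=(a^b,f,\dots),\qquad B=(b,a),\qquad A=(b+1,f),\qquad
(b+1,a)\in\mu,\qquad (b,a+1)\in\nu .
\]
By \eqref{eq:free} and Corollary~\ref{cor:line}, we are done unless $\mu/\ga_B$
or $\nu/\ga_B$ is a line.

Suppose that $\mu/\ga_B$ is a line. It then lies in column $a$, so $f=a-1$ and
$(b+2,f)\notin\mu$. This forces $d=1$, so $\nu/\ga_B$ is a line too. In either
case, therefore, $\nu/\ga_B$ lies in row $b$. As it contains $(1,a+1)$, we have
$b=1$. There is no corner below $A$, because it would have a neighbour in
$\nu/\ga$. So $\ga=(a,f)$ and $\nu=(a+d,f)$. By (H) we have $f\ge2$. Hence
$(3,1)\not\succeq A$, and $\mu=(a,a)$.
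\end{proof}

\begin{lemma}\label{lem:nofree}
Suppose that $\ga$ has no free corner, that $e\le2$, and that
Theorem~\ref{thm:few} holds for $S_d$. Then $\chi$ is uneven, unless
$\{\mu,\nu\}=\{((a+1)^a),(a^{a+1})\}$ for some $a$.
\end{lemma}

\begin{proof}
List the corners $A_1,\dots,A_r$ and the addable nodes $X_0,\dots,X_r$ of $\ga$
from top to bottom. The right neighbour of $A_i$ is $\succeq X_{i-1}$, and its
lower neighbour is $\succeq X_i$. So the $X_i$ lie alternately in $\mu$ and in
$\nu$. For a node $Y$ of $\mu/\ga$, the indices $i$ with $X_i\preceq Y$ form a
nonempty interval, and all these $X_i$ lie in $\mu$. Hence there is exactly one
such index. The same holds for $\nu/\ga$.

It follows that the two skew diagrams fall into $r+1$ \emph{pieces}, which
occupy disjoint rows and columns and belong alternately to $\mu$ and $\nu$. The
$i$th piece is the diagram of a partition $\pi_i$, translated to start at
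$X_i$. The corner $A_i$ lies just left of the last row of $\pi_{i-1}$ and just
above the last column of $\pi_i$. By Pieri's rule, passing from $M,N$ to
$M_{A_i},N_{A_i}$ replaces the outer factors
\begin{equation}\label{eq:pieces}
[\pi_{i-1}]\ \text{ by }\ [\pi_{i-1}]\up-[\pi_{i-1}^-],\qquad
[\pi_i]\ \text{ by }\ [\pi_i]\up-[\pi_i^+].
\end{equation}

\smallskip\noindent\textbf{Case 1.} \emph{One of $\mu/\ga$, $\nu/\ga$ is a line.}

We may assume that $\nu/\ga$ is a row, so that $\psi=M$. This row is not
$\pi_0$, for then $r=1$ and $\ga$ would have only one row. So it is $\pi_1$,
and $r\le2$. By \eqref{eq:pieces}, $N_{A_1}=[d,1]$.

Let $r=2$. Then $N_{A_2}=[d+1]$, and $M_{A_1}=\varphi\otimes[\pi_2]$ with
$\varphi\dn\ge[\pi_0]$. By \eqref{eq:outer},
$M_{A_1}\cdot N_{A_1}\ge[\pi_0]\up\otimes[\pi_2]=\psi\up$. Hence
$\chi\ge M_{A_2}$, which is an outer product and so is uneven.

Let $r=1$ and put $\al=\pi_0$. Then $\ga=(d^b)$ with $b=\ell(\al)\ge2$. Let
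$\be$ be $\al^+$ with the last node of its last row removed. Since
$[\al^+]\dn\ge[\al]+[\be]$, Lemma~\ref{lem:dvir} and \eqref{eq:proj} give
\begin{equation}\label{eq:row}
\chi\ \ge\ \big([\be]\up-[\al^+]\big)+\sum_C[\al^C]\cdot[d,1].
\end{equation}
Here $C$ runs over the addable nodes of $\al$ other than the top and bottom
ones, and the first bracket is a character. If there is such a node $C$, its
term contains $[\al^+]+[\al^-]$. If not, $\al$ is a rectangle. When
$\al_1\ge2$, the first bracket contains $[\be^+]+[\be^-]$. When $\al_1=1$, we
have $b=d$, $\mu=((d+1)^d)$ and $\nu=(d^{d+1})$, which is the exception.

\smallskip\noindent\textbf{Case 2.} \emph{Neither diagram is a line, and $d=2$.}

There are four pieces, each a single node. So
\[
\chi\ \ge\ 3([3]+[2,1])\cdot([2,1]+[1^3])-(2[2]+2[1^2])\up=[3]+5[2,1]+4[1^3].
\]

\smallskip\noindent\textbf{Case 3.} \emph{Neither diagram is a line, and $d\ge3$.}

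By Corollary~\ref{cor:line}, both $M$ and $N$ have nonlinear constituents.
Their product $\psi$ has at most two components, so Theorem~\ref{thm:few}(i)
applies to any two such constituents. After interchanging $\mu$ and $\nu$ if
necessary, $M$ contains $[\al]$ for a nonlinear rectangle $\al$, and all
nonlinear constituents of $N$ are natural. Choose a linear character $\eps$
with $\eps N\ge[d-1,1]$.

By Lemma~\ref{lem:rect}(a), the two components of $\eps[\al]\cdot[d-1,1]$ are
all the components of $\psi$. So $\psi$ contains neither $[\al]$ nor $[\al']$.
Consequently $N$ has no linear constituent, and by \eqref{eq:outer} the diagram
$\mu/\ga$ has only one piece. Thus $M=[\al]$ and $r\le2$. By \eqref{eq:pieces},
each $M_A$ is $[\al^+]$ or $[\al^-]$.

Let $r=1$. Then $\eps N=[d-1,1]$, and $\eps N_{A_1}$ is the sum of two of the
three characters in Lemma~\ref{lem:rect}(b). So $\eps M_{A_1}\cdot N_{A_1}$
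contains each of $[\al^\pm]$ at least twice, while $\eps\cdot\psi\up$ contains
each once. Hence $\chi\ge\eps([\al^+]+[\al^-])$, which is uneven.

Let $r=2$. Then $N=[\pi_0]\otimes[\pi_2]$, and (F2) forces
$\pi_0+\pi_2=(d-1,1)$ and $\pi_0\sqcup\pi_2=(2,1^{d-2})$. The first equation
gives $\ell(\pi_0)+\ell(\pi_2)=3$, so the second gives $d=4$. Thus $\al=(2^2)$
and $N=[3,1]+[2,1^2]$, and $\psi\up$ contains each of $[\al^\pm]$ twice. Since
$\al^-$ is now conjugate to $\al^+$, Lemma~\ref{lem:rect}(b) holds for every
nonlinear $\theta\vdash5$. Each $N_{A_i}$ has at least two constituents by
(F2). None of them is linear by (F1), because $\nu/\ga$ already contains both
kinds of domino. So $\sum_AM_A\cdot N_A$ contains each of $[\al^\pm]$ at least
four times, and $\chi\ge[\al^+]+[\al^-]$.
\end{proof}

The exceptional pairs in these two lemmas have $e=1$. We thus obtain:

\begin{cor}\label{cor:key}
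Assume that Theorem~\ref{thm:few} holds for $S_d$.
\begin{enumerate}[(a)]
\item If $e=2$, then $F$ contains two partitions of different lengths, and so
$|W|\ge4$.
\item If $e=1$, then $F$ contains two partitions of different lengths, unless
the pair is one of the exceptions in Lemmas~\ref{lem:free}
and~\ref{lem:nofree}.
\end{enumerate}
In particular $|W|\ge3$ for all pairs other than these exceptions.
\end{cor}

The last lemma limits the overlap of $W$ and $L$.

\begin{lemma}\label{lem:overlap}
If $e=1$, then $E\cap L=\emptyset$, unless one of $\mu,\nu$ is a hook and the
other is $(k,k)$ or $(2^k)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:line} we may assume that $\nu/\ga$ is a row, so that
$\psi=M$. Take a longest column of $\mu/\ga$, with $h\le d$ nodes. By (F1), the
only member of $E$ has length $h+1$. So we need $\tm\ge h+3$. As $\tm\ge4$, we
may assume that $h\ge2$.

Nodes of $\mu/\ga$ are incomparable with nodes of $\nu/\ga$. Hence the row
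$\nu/\ga$ lies strictly south-west or strictly north-east of the chosen column.
In the first case both $\mu$ and $\nu'$ contain $((h+1)^h)$, and so
$\tm\ge h(h+1)\ge h+3$.

In the second case $\ell(\mu)\ge h+1$ and $\nu_1\ge d+1\ge h+1$. So
$\tga\supseteq(2,1^h)$, and we are done unless $\tga=(2,1^h)$. Assume this.
Since $(2,2)\notin\tga$, one of $\mu,\nu$ is a hook, and by (H) this hook
contains $(3,1^2)$. Since $(1,3)\notin\tga$, we have $\mu_1=2$ or
$\ell(\nu)=2$. Since $(h+2,1)\notin\tga$, we have $\ell(\mu)=h+1$ or
$\nu_1=h+1$.

If $\ell(\mu)=h+1$, the chosen column occupies rows $2,\dots,h+1$. It is not in
the first column, as $(2,1)\subseteq\ga$. So $\mu\supseteq(2^{h+1})$, the hook
is $\nu$, and $\mu=(2^{h+1})$. If $\nu_1=h+1$, the row $\nu/\ga$ occupies
columns $2,\dots,h+1$, and it is not in the first row. So
$\nu\supseteq((h+1)^2)$, the hook is $\mu$, and $\nu=((h+1)^2)$.
\end{proof}

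\section{Proof of the classification theorems}\label{sec:proof}

We prove both theorems together by induction on $n$. Thus
Theorem~\ref{thm:few} is available in all smaller degrees, and
Corollary~\ref{cor:key} may be used.

Let $(\mu,\nu)$ be a pair that is not listed in Theorem~\ref{thm:main}. We show
that $|W\cup L|\ge5$. Neither the list nor this number changes when we
interchange the partitions or conjugate one of them. By Lemma~\ref{lem:nat} we
may assume (H). We first deal with the pairs that Section~\ref{sec:key} leaves
out.

\subsection{Squares, and $(k,k)$ with a two-row partition}\label{ss:two}

Suppose that $\mu=\nu$, or that $\mu=(k,k)$ and $\nu=(n-l,l)$ with $2\le l<k$.
Then $E=\{(n)\}$ or $E=\{(m,d)\}$. As $\tm\ge4$, no partition of length at most
two lies in $L$.

If $\mu=\nu$ is not a rectangle, then $(n)$ and $(n-1,1)$ lie in $W\setminus L$
by Lemma~\ref{lem:sq}. Corollary~\ref{cor:key}, applied to $(\mu,\mu')$, gives
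$|L|\ge3$, and we are done. In the remaining cases we may write $\mu=(a^b)$
with $a\ge b$, and it suffices to prove that $|L|\ge4$.

If $l=2$, then $k\ge4$, because case (v) is excluded. Apply \eqref{eq:free} to
the pair $(\mu,\nu')$ and the free corner $A=(2,2)$ of $\tga=(2^2)$. Here
$\nu'/\tga$ is a column and $R_A=[\mu/(3,1)]=[k-1,k-3]$. So
$\sgn\cdot\tilde\chi\ge[k-1,k-3]\up$. This has three components, whence
$|L|\ge4$.

Otherwise $l\ge3$, or $\nu=\mu$ and $a\ge b+2$. Then $\tga=(b^b)$ and
$\tilde\psi=[\al]\cdot[\be]$, where $\al=((a-b)^b)$ and $\be$ are nonlinear. So
$\te\ge2$. If $\te=2$, then $|L|\ge4$ by Corollary~\ref{cor:key}(a). If
$\te=3$, then $\al=\be=(2^2)$ by Theorem~\ref{thm:few}(ii), so $\mu=\nu=(4^2)$.
In that case $\tilde\chi\ge[3,2]\cdot[2^2,1]-([2^2]^2)\up$, which has degree
$25-20>0$. So $\tilde F\neq\emptyset$, and again $|L|\ge4$.

\subsection{$(k,k)$ with a hook}\label{ss:hook}

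Let $\mu=(k,k)$ and let $\nu$ be a hook. After conjugating $\nu$ if necessary,
$\nu=(p,1^{n-p})$ with $3\le p\le k$. Then $\ga=(p,1)$, and $\nu/\ga$ is a
column. The corner $A=(1,p)$ is free, with $R_A=[\mu/(p-1,2)]=[k-2,k-p+1]$. So
\eqref{eq:free} gives
\[
\sgn\cdot\chi\ \ge\ [k-2,k-p+1]\up+[k,k-p].
\]
The right side has at least three components, so $|W|\ge4$.

On the other side $\tga=(k,1)$, the diagram $\mu/\tga$ is a row, and
$\nu'/\tga$ is disconnected. So $\tilde\psi$ is uneven by (F2), and $\tilde E$
contains two partitions of different widths. Both widths are less than $m$ by
Lemma~\ref{lem:disjoint}. Hence one of these partitions is not in $W$.

\subsection{All other pairs}

We may now assume that neither \ref{ss:two} nor \ref{ss:hook} applies, even
after interchanging the partitions or conjugating either of them. Then
Corollary~\ref{cor:key} and Lemma~\ref{lem:overlap} hold without exception for
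both $(\mu,\nu)$ and $(\mu,\nu')$. We may also assume that $e\le\te$ and, by
Lemma~\ref{lem:disjoint}, that $e+\te\le4$. So $e\le2$, and $F$ contains two
partitions of different lengths.

If $e+\te=4$, one of these two partitions is not in $\tilde E$, and it provides
a fifth component. Otherwise $e=1$, and $E\cap L=\emptyset$ by
Lemma~\ref{lem:overlap}. If $\te=2$, then $|L|\ge4$ by
Corollary~\ref{cor:key}(a), and we are done. If $\te=1$, then $|L|\ge3$, and
$\tilde E\cap W=\emptyset$ by Lemma~\ref{lem:overlap}. One of the two
partitions in $F$ has length different from $\tm-1$, so it is not in $L$.
Together with $E$ and $L$ it gives five components.

\subsection{The listed pairs}

The character tables of $S_4$ and $S_6$ give
\begin{equation}\label{eq:small}
\begin{gathered}
{}[2^2]^2=[4]+[2^2]+[1^4],\qquad [3^2]^2=[6]+[4,2]+[3,1^3]+[2^3],\\
[3^2]\cdot[4,2]=[5,1]+[4,1^2]+[3^2]+[3,2,1]+[2^2,1^2].
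\end{gathered}
\end{equation}
We check that each pair listed in Theorem~\ref{thm:main} has at most four
(almost) extreme components. Case (i) is clear, and (ii)--(iv) follow from
Lemma~\ref{lem:nat}. In (v), the component $[3^2]$ of the last product in
\eqref{eq:small} is not (almost) extreme. In (vi), only $[n]$, $[n-1,1]$ and
their conjugates can be (almost) extreme. In (vii) we may take $\mu=\nu$. Then
$|W|=1$ by Lemma~\ref{lem:sq}, and $\tilde\psi=[1^a]$. By Lemma~\ref{lem:dvir},
\[
\tilde\chi=[2,1^{a-1}]\cdot[a,1]-[1^a]\up=[2,1^{a-2}]\up-[2,1^{a-1}],
\]
which has at most two components. This completes the proof of
Theorem~\ref{thm:main} in degree~$n$.

For Theorem~\ref{thm:few}, it remains to count all components for the listed
pairs. Lemma~\ref{lem:nat} and \eqref{eq:small} do this except for the squares
$[\mu]^2$ in which $\mu=\mu'$ and $n\ge5$, or $\mu=((a+1)^a)$ and $a\ge3$.

If such a $\mu$ is not a rectangle, then it is symmetric. By Lemma~\ref{lem:sq},
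$[\mu]^2$ contains $[n]$, $[n-1,1]$, $[n-2,2]$ and their conjugates, which makes
six components. If $\mu$ is a rectangle, then it contains $(3^3)$.
Lemma~\ref{lem:sq} gives four components of length at most $4$, and there is a
fifth of length $\tm\ge9$. This proves Theorem~\ref{thm:few} in degree $n$ and
completes the induction. \qed

\end{document}
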